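\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CR}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\tG}{\widetilde\Gamma}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\teich}{Teich}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ima}{Im}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\title{An elementary proof of the uniqueness of the Prym map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\CR_g$ be the moduli space of connected unbranched double covers of genus $g$ curves, and $\A_h$ that of principally polarized abelian varieties of dimension $h$. Serv\'an proved that for $g\ge4$ and $h\le g-1$ the only nonconstant holomorphic orbifold map $\CR_g\to\A_h$ is the Prym map. We give a short proof, which also covers $g=3$. It needs neither the classification of low-dimensional linear representations of mapping class groups nor a rigidity theorem for families of abelian varieties. The main tool is a lemma of linear algebra about commuting subgroups of $\Sp(2h,\Z)$.
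\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective complex curve of genus $g$. A nonzero class $\theta\in H^1(X,\Z/2\Z)$ determines a double cover $Y\to X$ with a free involution $\sigma$. Taking $\sigma$-anti-invariant parts gives the \emph{Prym variety}
\[ \Prym(X,\theta)=(\Omega^1(Y)^-)^\vee/H_1(Y,\Z)^-, \]
a principally polarized abelian variety of dimension $g-1$ \cite{Mum}. As $(X,\theta)$ varies in its moduli space $\CR_g$, one obtains a nonconstant holomorphic map of orbifolds $\Prym:\CR_g\to\A_{g-1}$.

\begin{theo}[\textbf{Rigidity of $\Prym$}]\label{theo:main}
Suppose that $g\ge3$ and $h\le g-1$. If $F:\CR_g\to\A_h$ is a nonconstant holomorphic map of complex orbifolds, then $h=g-1$ and $F=\Prym$.
\end{theo}

Farb conjectured this in \cite{Farb}, where he proved the analogous theorem for the Torelli map. Serv\'an proved it for $g\ge4$ \cite[Theorem 1.1]{Ser} and left $g=2,3$ open. Our purpose is to give a simpler proof. The case $g=3$ needs no extra work. We do not treat $g=2$.

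\medskip
\noindent\textbf{Earlier work.} Serv\'an first classifies the complex representations of $\pi_1^{\mathrm{orb}}(\CR_g)$ of dimension at most $2g-2$. For this he uses the theorems of Franks--Handel \cite{FH} and Korkmaz \cite{Kor}, proves that three complexes of curves are connected, and works with three generating sets. One of these, from \cite{DDPR}, rests on finite generation of the Torelli group. He then passes to an auxiliary cover of $\CR_g$ and compares $F$ with $\Prym$ on a curve, either by Farb's deformation argument and Saito's rigidity criterion or, following Hain, by Schmid's rigidity theorem. A theorem of Borel--Narasimhan \cite{BN} ends the proof.

Zhong \cite{Zho} has since treated triple covers along similar lines. Morris \cite{Mor} has used Hodge theory to reprove the theorems of Korkmaz and Farb and to extend them to genus $2$. We know of no earlier proof of Serv\'an's theorem other than his own.

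\medskip
\noindent\textbf{Strategy of proof.} We keep Farb's division into a topological and a holomorphic part, but use none of the results just listed. Only integral symplectic representations matter, and only up to sign, so we do not recover Serv\'an's classification over $\C$.
\begin{enumerate}
\item In Section~\ref{sec:top} we show that an infinite monodromy representation has one of two forms. The double cover is trivial over a subsurface $R$ of genus $g-1$. A surgery argument shows that $\pi_1^{\mathrm{orb}}(\CR_g)$ is generated by $\Mod(R)$, the involution $\sigma$ and one more element. The handles of $R$ give $g-1$ commuting subgroups of $\Sp(2h,\Z)$. Linear algebra then splits $\Q^{2h}$ into $g-1$ planes, and this forces Dehn twists to act, up to sign, as transvections.
\item In Section~\ref{sec:holo} we follow $F$ and $\Prym$ along one degenerating family. This shows that their monodromies have the same form, and that the discrepancy between the two maps tends to zero. The discrepancy is a plurisubharmonic function on $\CR_g$, hence constant, hence zero.
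\end{enumerate}
Apart from the definitions, the results we quote are the classical facts (F1)--(F6) stated below.

\medskip
\noindent\textbf{Sources of the ideas.} Restricting to $\Mod(R)$, and showing by commutation that further generators act as scalars, is Serv\'an's idea. Proposition~\ref{prop:gen} is a variant of the generating set in \cite{DDPR}. Our proof of it adapts Lickorish's reduction of intersection numbers \cite{Lic}, and its last step is close to Humphries' work on squares of twists \cite{Hum}. Evaluating noncommuting pairs of matrices at a generic vector, as in Lemma~\ref{lemma:planes}, is a device of Kionke--Schesler \cite{KS}. We add its symplectic form and the case of equality. Recovering a representation from rank one twists along a chain follows Korkmaz \cite{Kor}. Plurisubharmonic functions are used to prove uniqueness in \cite{BN}, and complete curves appear in Hain's argument as presented in \cite{Ser}. Lemma~\ref{lemma:cusp} is an elementary case of the nilpotent orbit theorem.

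\section{The orbifold structure on $\CR_g$}\label{sec:orb}

We use the conventions of \cite{Farb,Ser}. Let $S_g$ be a closed oriented surface of genus $g\ge3$, and put $n=g-1$. Fix a nonseparating simple closed curve $b\subset S_g$. Intersection with $b$ mod $2$ defines a double cover $S_{2g-1}\to S_g$ with involution $\sigma$. Let $\Gamma\subset\Mod(S_g)$ be the stabilizer of $[b]\in H_1(S_g,\Z/2\Z)$, a subgroup of finite index. Let $\tG=\Mod(S_{2g-1},\sigma)$ be the centralizer of $\sigma$ in $\Mod(S_{2g-1})$. It consists of the lifts of the elements of $\Gamma$, and is a central extension \cite{BH}
\[ 1\to\langle\sigma\rangle\to\tG\to\Gamma\to1. \]
As orbifolds,
\[ \CR_g=\teich(S_g)/\tG,\qquad \A_h=\h_h/\Sp(2h,\Z). \]
Here $\tG$ acts through $\Gamma$, and $\Sp(2h,\Z)$ acts on the Siegel upper half-space $\h_h$ by $Z\mapsto(AZ+B)(CZ+D)^{-1}$. In particular $-I$ acts trivially.

A map $F:\CR_g\to\A_h$ is a \emph{holomorphic map of complex orbifolds} if it has a holomorphic lift $\widetilde F:\teich(S_g)\to\h_h$ that is equivariant for some homomorphism $\rho:\tG\to\Sp(2h,\Z)$, called the \emph{monodromy}. Composing $\widetilde F$ with an element of $\Sp(2h,\Z)$ conjugates $\rho$ and leaves $F$ unchanged.

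\section{Topological results}\label{sec:top}

In this section curves are simple and closed, and intersections are transverse. We write $T_c$ for the Dehn twist about $c$. A \emph{chain} is a sequence of curves in which consecutive curves meet once and all other pairs are disjoint. A \emph{handle} is a chain of length two. Let $R$ be the complement of an open annulus around $b$. It has genus $n\ge2$ and two boundary components. We use the change of coordinates principle \cite[\S1.3]{FM} and the following facts.

\begin{itemize}
\item[(F1)] One has $fT_cf^{-1}=T_{f(c)}$, and twists about disjoint curves commute. For a handle $(c,d)$, one has $T_cT_dT_c=T_dT_cT_d$ and $T_cT_d(c)=d$ \cite[Ch.~3]{FM}.
\item[(F2)] A regular neighborhood of a chain $d_1,\dots,d_{2r+1}$ has genus $r$ and two boundary curves $d,d'$, and $(T_{d_1}\cdots T_{d_{2r+1}})^{2r+2}=T_dT_{d'}$ \cite[Prop.~4.12]{FM}.
\item[(F3)] $\Mod(R)$ is generated by the twists about a chain $c_1,\dots,c_{2n}$ and about further curves, each of which meets $c_1\cup\dots\cup c_{2n}$ in exactly one point (the Humphries generators \cite[Cor.~4.16]{FM}).
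\item[(F4)] For $m\ge5$, every complex representation of the symmetric group $\mathfrak S_m$ of dimension less than $m-1$ is a sum of trivial and sign characters \cite{Ras}.
\end{itemize}

Fix a chain as in (F3). The complement in $S_g$ of a neighborhood of it is a one-holed torus containing $b$. Choose in this torus a curve $a$ meeting $b$ once. The twist $s$ about the preimage of $a$ in $S_{2g-1}$ is a lift of $T_a^2$. The preimage of $R$ consists of two copies of $R$, and acting on both copies defines a homomorphism $\Mod(R)\to\tG$, written $f\mapsto\widetilde f$. Both $s$ and $\sigma$ commute with every $\widetilde T_{c_j}$.

Let $e_1,\dots,e_n,f_1,\dots,f_n$ be the standard symplectic basis of $(\Z^{2n},\omega)$, with $\omega(e_i,f_i)=1$. Put
\[ u_{2i-1}=e_i,\qquad u_{2i}=f_i-f_{i+1}\qquad(f_{n+1}:=0). \]
The $u_j$ form a basis, with $\omega(u_j,u_{j+1})=1$ and $\omega(u_i,u_j)=0$ for $|i-j|>1$. Write $\tau_v$ for the transvection $x\mapsto x+\omega(v,x)v$.

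\begin{theo}[\textbf{Normal form of the monodromy}]\label{theo:mono}
Let $h\le n$, and let $\rho:\tG\to\Sp(2h,\Z)$ have infinite image. Then $h=n$, and after conjugation in $\Sp(2n,\Z)$ there is $k\in\{1,-1\}$ such that
\begin{equation}\label{eq:normal}
\rho(\widetilde T_{c_j})=\pm\tau_{u_j}^{\,k}\qquad(1\le j\le2n).
\end{equation}
If $\rho$ and $\rho'$ satisfy \eqref{eq:normal} with the same $k$, then $\rho'(f)=\pm\rho(f)$ for every $f\in\tG$.
\end{theo}

The proof, in \S\ref{subsec:sympl}, combines the two independent results of \S\ref{subsec:gen} and \S\ref{subsec:comm}.

\subsection{Generators}\label{subsec:gen}

\begin{prop}[\textbf{Generating set}]\label{prop:gen}
$\Gamma$ is generated by $T_a^2$ and the image of $\Mod(R)$. Hence $\tG$ is generated by $\sigma$, $s$ and the image of $\Mod(R)$.
\end{prop}

Let $H\subset\Gamma$ be the subgroup generated by $T_a^2$ and the image of $\Mod(R)$. That image is the stabilizer of the oriented curve $b$. The element $(T_a^2T_b)^2$ acts as $-I$ on the homology of the one-holed torus around $a\cup b$, so it preserves $b$ and reverses its orientation. Thus $H$ contains the full stabilizer $\Stab(b)$, which is transitive on the curves meeting $b$ once. Conjugating, we find:
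\begin{equation}\label{eq:squares}
T_x^2\in H\ \text{ whenever $x$ meets some curve of the orbit $H\cdot b$ at most once.}
\end{equation}

\begin{lemma}\label{lemma:surgery}
Every nonseparating curve $c\subset S_g$ meets some curve of $H\cdot b$ at most once.
\end{lemma}

\begin{proof}
Let $b'\in H\cdot b$. A \emph{bridge} is an embedded arc that meets $b'$ only in its two endpoints and reaches them from opposite sides of $b'$. \emph{Surgery} along a bridge deletes from $b'$ a short interval around each endpoint and inserts two parallel copies of the bridge. The result is a single curve $b''$, which runs forwards along one of the two remaining arcs of $b'$ and backwards along the other. Closing up the bridge along $b'$ gives a curve $x$ meeting $b'$ once. In the one-holed torus around $b'\cup x$, the class of $b''$ is $[b']\pm2[x]$ up to sign, so $b''=T_x^{\pm2}(b')$. By \eqref{eq:squares}, $b''\in H\cdot b$.

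Now choose $b'\in H\cdot b$ with $m=|b'\cap c|$ minimal, and suppose that $m\ge2$. No arc of $c\setminus b'$ is a bridge, since surgery along it would lower $m$ by two. In other words, \emph{for every minimizing $b'$ the signs of the intersection points alternate along $c$.}

Some component $D$ of $S_g\setminus(b'\cup c)$ touches both sides of $b'$. Otherwise each component would touch exactly one side, components adjacent along an arc of $c$ would touch the same side, and $b'$ would separate. If $D$ touched only one of the $m$ arcs of $b'\setminus c$, say $\alpha$, then $D\cup\alpha$ would be a proper open and closed subset of $S_g\setminus c$, and $c$ would separate. So $D$ touches the left side of one arc of $b'\setminus c$ and the right side of a different one. Join these by a bridge in $D$. Surgery along it keeps the same $m$ intersection points and reverses the signs of some, but not all, of them. The new curve is minimizing and its signs do not alternate, a contradiction.
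\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gen}]
By \eqref{eq:squares} and Lemma~\ref{lemma:surgery}, $H$ contains the normal subgroup $N\subset\Mod(S_g)$ generated by the squares of all nonseparating twists.

Let $f\in\Gamma$. By Lemma~\ref{lemma:surgery}, after multiplying $f$ on the left by an element of $H$ we may assume that $c=f(b)$ meets $b$ at most once. As $b$ and $c$ are homologous mod $2$, they are then disjoint and $b\cup c$ separates. If $c$ is isotopic to $b$, then $f\in\Stab(b)\subset H$. Otherwise $b\cup c$ bounds a neighborhood of a chain $d_1,\dots,d_{2r+1}$ with $r\ge1$. Modulo $N$ the $T_{d_i}$ satisfy the Coxeter relations of $\mathfrak S_{2r+2}$, in which the product of the generators is a $(2r+2)$-cycle. So (F2) gives $T_cT_b\in N$. Choose a curve $x$ meeting each of $b$ and $c$ once. Then $T_xT_cT_bT_x$ lies in $N$, and by (F1) it takes $b$ to $c$. Hence $f\in N\cdot\Stab(b)\subset H$.
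\end{proof}

\subsection{Commuting subgroups of $\Sp(2h,\Z)$}\label{subsec:comm}

\begin{lemma}[\textbf{Splitting into planes}]\label{lemma:planes}
Let $h\le n$, and let $G_1,\dots,G_n$ be subgroups of $\Sp(2h,\Z)$ that commute with one another. Suppose that each $G_i$ contains two elements whose fourth powers do not commute. Then $h=n$, and $V=\Q^{2h}$ is an orthogonal direct sum of planes $U_1,\dots,U_n$, each invariant under all the $G_j$. For $j\ne i$, every element of $G_j$ acts on $U_i$ as $\pm1$.
\end{lemma}

\begin{proof}
Call an endomorphism $x$ of $V$ \emph{skew} if $\omega(xv,w)=-\omega(v,xw)$. Then $\omega(v,xw)$ is symmetric in $v$ and $w$, so $x$ is determined by the quadratic form $\omega(v,xv)$. If $x$ and $y$ are skew, so is $[x,y]=xy-yx$, and
\begin{equation}\label{eq:bracket}
\omega(v,[x,y]v)=-2\,\omega(xv,yv).
\end{equation}
Thus $x$ and $y$ commute if and only if $xv\perp yv$ for all $v$.

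For symplectic $\gamma$ the endomorphism $\gamma-\gamma^{-1}$ is skew, and
\[ 2\gamma^4=(\gamma^2-\gamma^{-2})^2+(\gamma^4-\gamma^{-4})+2. \]
So the hypothesis provides noncommuting skew endomorphisms $x_i,y_i$, each of the form $\gamma^2-\gamma^{-2}$ with $\gamma\in G_i$. The quadratic form
\[ q_i(v)=\omega(x_iv,y_iv) \]
is nonzero, and it is invariant under $G_j$ for $j\neq i$. Call $v$ \emph{generic} if no $q_i(v)$ vanishes. For generic $v$, the $n$ planes $U_i(v)=\langle x_iv,y_iv\rangle$ are nondegenerate, and they are mutually orthogonal by \eqref{eq:bracket}. Hence $h=n$ and
\begin{equation}\label{eq:sum}
V=U_1(v)\oplus\dots\oplus U_n(v).
\end{equation}

We claim that $q_i$ and $q_j$ are coprime in $\Q[V]$ for $i\ne j$. If they were proportional, then $z=[x_i,y_i]$ would be a multiple of $[x_j,y_j]$, and so would commute with every $x_l$ and $y_l$. By \eqref{eq:bracket} and \eqref{eq:sum}, $zv=0$ for generic $v$, contradicting $z\ne0$. Suppose instead that they share a linear factor $\lambda$, taken integral and primitive. An element $\gamma$ of any $G_l$ preserves $q_i$ or $q_j$, so it permutes the two primitive linear factors of that form up to sign. Therefore $\lambda\circ\gamma^2=\pm\lambda$, and $\lambda\circ(\gamma^2-\gamma^{-2})=0$. Then $\lambda$ vanishes on every $U_l(v)$, contradicting \eqref{eq:sum}. This proves the claim.

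The orthogonal projection onto $U_i(v)$ is $M_i(v)/q_i(v)$, where
\[ M_i(v)\,w=\omega(w,y_iv)\,x_iv-\omega(w,x_iv)\,y_iv. \]
By \eqref{eq:sum}, $\sum_iM_i/q_i=I$. Since the $q_i$ are pairwise coprime, $q_i$ divides every entry of $M_i$. These entries are quadratic forms in $v$, so $M_i/q_i$ is constant. Thus $U_i(v)$ is the same plane $U_i$ for all generic $v$, and $U_i=x_iV+y_iV$.

Being skew, $x_i$ and $y_i$ vanish on $U_i^\perp$, so their restrictions to $U_i$ do not commute. For $j\ne i$, an element of $G_j$ preserves $U_i$ and commutes with both restrictions. A nonscalar $2\times2$ matrix has commutative centralizer, so this element is scalar on $U_i$. Being symplectic, it is $\pm1$ there. Finally, $G_j$ preserves $U_j$, which is the orthogonal complement of the other planes.
\end{proof}

\subsection{Symplectic representations}\label{subsec:sympl}

\begin{proof}[Proof of Theorem~\ref{theo:mono}]
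For a curve $c$ that is nonseparating in $R$, put $t_c=\rho(\widetilde T_c)$. These matrices are all conjugate. Since $\Mod(R)$ is transitive on the handles of $R$, an identity that holds for one handle holds for all.

\medskip
\noindent\emph{Step 1: $t_c\neq t_d$ for every handle $(c,d)$.} Otherwise all the generators in (F3) have the same image $t$, and so every $t_c$ equals $t$. The boundary curves of the chain $c_1,c_2,c_3$ meet $c_4$ once, so they are nonseparating in $R$, and (F2) gives $t^{12}=t^2$. By Proposition~\ref{prop:gen}, the image of $\rho$ is generated by the commuting elements $t$, $\rho(\sigma)$ and $\rho(s)$. Both $T_b$ and $(T_a^2T_b)^4$ preserve the oriented curve $b$ and so come from $\Mod(R)$. Hence $\rho(s)^4\in\langle t,\rho(\sigma)\rangle$. The image of $\rho$ is then finite, contrary to assumption.

\medskip
\noindent\emph{Step 2: $(t_ct_d)^4$ and $(t_dt_c)^4$ do not commute.} By the braid relation, $z=(t_ct_d)^3=(t_dt_c)^3$ commutes with $t_c$ and $t_d$, and
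\[ (t_ct_d)(t_dt_c)=zt_d^{-2},\qquad (t_dt_c)(t_ct_d)=zt_c^{-2}. \]
If the fourth powers $zt_ct_d$ and $zt_dt_c$ commuted, we would have $t_c^2=t_d^2$, and this for every handle. Take a chain $d_1,\dots,d_{2n+1}$ in $R$. The $t_{d_i}$ would have a common square $\zeta$, which commutes with all of them. Choose $\eta\in\C[\zeta]$ with $\eta^2=\zeta$. The involutions $\eta^{-1}t_{d_i}$ satisfy the Coxeter relations, so they define a representation of $\mathfrak S_{2n+2}$ of dimension at most $2n$. By (F4) they are all equal, contradicting Step~1.

\medskip
\noindent\emph{Step 3: $h=n$, and $t_c$ is a power of a transvection up to sign.} Choose disjoint handles $(a_1,b_1),\dots,(a_n,b_n)$ in $R$. By Step~2, Lemma~\ref{lemma:planes} applies to $G_i=\langle t_{a_i},t_{b_i}\rangle$. It gives $h=n$ and $V=U_1\oplus\dots\oplus U_n$. The matrices $t_{a_i}$ and $t_{b_i}$ are conjugate in $G_i$, so they agree on $U_j$ for $j\ne i$. Thus
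\[ 0\ne D_i:=(t_{a_i}-t_{b_i})V\subset U_i. \]
For $j\ge2$, some element of $\Mod(R)$ fixes $a_1$ and takes $(a_2,b_2)$ to $(a_j,b_j)$. Its image commutes with $t_{a_1}$ and takes $D_2$ to $D_j$. Hence $t_{a_1}$, and with it $t_{b_1}$, acts on all of $U_2,\dots,U_n$ by one sign $\varepsilon$.

The spaces $E_c=(\varepsilon t_c-1)V$ all have the same dimension, which is nonzero by Step~1, and $E_{a_1},E_{b_1}\subset U_1$. If the dimension were $2$, then $E_c=E_d$ would hold for the handle $(a_1,b_1)$, hence for every handle. Some curve in $R$ meets each of $a_1$ and $a_2$ once, so we would get $E_{b_2}=E_{a_2}=E_{a_1}=U_1$. This gives $D_2\subset U_1\cap U_2=0$, which is false. So $\varepsilon t_c-1$ has rank one. Since $\varepsilon t_c$ is integral and symplectic,
\[ \varepsilon t_c=\tau_{v_c}^{\,k} \]
for a primitive $v_c\in\Z^{2n}$, unique up to sign, and an integer $k\ne0$. By conjugacy, $k$ does not depend on $c$.

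\medskip
\noindent\emph{Step 4: the normal form.} Let $r=\omega(v_c,v_d)$. If $r=0$, then $t_c$ and $t_d$ commute. If $r\ne0$, then $\varepsilon t_c$ and $\varepsilon t_d$ act on $\langle v_c,v_d\rangle$ by
\[ \begin{pmatrix}1&kr\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\-kr&1\end{pmatrix}. \]
These matrices do not commute, and they satisfy the braid relation only if $(kr)^2=1$. So $r=0$ for disjoint curves. For a handle, Step~2 gives $r\neq0$, so $r=\pm1$ and $k=\pm1$. We can therefore choose the signs of the $v_{c_j}$ in turn so that they have the same pairings as the $u_j$. The linear map $u_j\mapsto v_{c_j}$ then lies in $\Sp(2n,\Z)$, and conjugating by it gives \eqref{eq:normal}.

It remains to see that \eqref{eq:normal} determines $\rho$ up to sign on the generators of Proposition~\ref{prop:gen}. Let $d$ be one of the further curves in (F3), meeting $c_j$ say. Then $\omega(v_d,u_j)=\pm1$ and $\omega(v_d,u_i)=0$ for $i\ne j$. This determines $\pm v_d$, and so $\pm t_d$. The matrices $\rho(s)$ and $\rho(\sigma)$ commute with every $\tau_{u_j}$, so they send each $u_j$ to $\pm u_j$. As $\omega(u_j,u_{j+1})=1$, the sign does not depend on $j$. Thus $\rho(s),\rho(\sigma)\in\{\pm I\}$.
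\end{proof}

\section{Holomorphic results}\label{sec:holo}

We use two facts about the moduli space $\M_g$ of curves. Put $\mu=T_{c_1}T_{c_3}\cdots T_{c_{2n-1}}$.

\begin{itemize}
\item[(F5)] For $g\ge3$, any two points of $\M_g$ lie on a connected complete algebraic curve in $\M_g$. This holds because the Satake compactification is projective with boundary of codimension $2$ \cite[Ch.~2]{HM}.
\item[(F6)] There are a holomorphic map $\phi:\h_1\to\teich(S_g)$ and a sign $\nu=\pm1$ with $\phi(w+1)=\mu^{\nu}\cdot\phi(w)$. Indeed, pinch $c_1,c_3,\dots,c_{2n-1}$ to nodes and open each node $xy=0$ to $xy=e^{2\pi iw}$. The monodromy of this family is the product of the twists about the vanishing cycles \cite[Ch.~X, \S9]{ACG}. The sign $\nu$ only reflects conventions.
\end{itemize}

\subsection{Plurisubharmonic functions}

\begin{lemma}[\textbf{Liouville property}]\label{lemma:liouville}
A continuous plurisubharmonic function $u$ on $\teich(S_g)$ that is invariant under a finite index subgroup of $\Mod(S_g)$ is constant.
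\end{lemma}

\begin{proof}
The function $u$ has finitely many translates under $\Mod(S_g)$. Their maximum $\hat u$ is continuous and plurisubharmonic, and it descends to $\M_g$. On a connected complete curve $C\subset\M_g$ it attains a maximum. The maximum principle, applied on the preimage of $C$ in $\teich(S_g)$, shows that it does so on an open and closed subset of $C$. So $\hat u$ is constant on $C$, and by (F5) it is constant everywhere. Hence $u$ attains its supremum on the connected manifold $\teich(S_g)$, and is constant.
\end{proof}

For $Z,Z'\in\h_n$ with imaginary parts $Y,Y'$, define the \emph{discrepancy}
\[ \delta(Z,Z')=\max_{\xi,\eta\in\C^n\setminus\{0\}}\ \frac{|\xi^T(Z-Z')\eta|^2}{(\xi^TY\bar\xi)\,(\eta^TY'\bar\eta)}. \]
It vanishes exactly when $Z=Z'$.

\begin{lemma}\label{lemma:delta}
The function $\delta$ is continuous and plurisubharmonic on $\h_n\times\h_n$, and invariant under the diagonal action of $\Sp(2n,\Z)$.
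\end{lemma}

\begin{proof}
For fixed $\xi$ and $\eta$, the numerator is the squared modulus of a holomorphic function, and the two factors of the denominator are positive and pluriharmonic. So the logarithm of the quotient is plurisubharmonic, and hence so is the quotient. The maximum may be taken over the compact set of pairs of unit vectors, so it is continuous and plurisubharmonic.

For a symplectic matrix $M=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$, put $P=(CZ+D)^{-1}$ and $P'=(CZ'+D)^{-1}$. Then
\[ M\cdot Z-M\cdot Z'=P^T(Z-Z')P',\qquad \Ima(M\cdot Z)=P^TY\bar P, \]
and likewise for $\Ima(M\cdot Z')$. The substitution $(\xi,\eta)\mapsto(P\xi,P'\eta)$ gives the invariance.
\end{proof}

\subsection{Behavior at a cusp}

\begin{lemma}\label{lemma:cusp}
Let $Z:\h_1\to\h_n$ be holomorphic, with $Z(w+1)=Z(w)+mI$ for an integer $m$. Then $m\ge0$, and $Z(w)-mwI$ stays bounded as $\Ima w\to\infty$.
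\end{lemma}

\begin{proof}
Let $\xi\in\Z^n$ be nonzero and put $q=e^{2\pi iw}$. By periodicity, $\xi^T(Z(w)-mwI)\xi=\psi(q)$ for a holomorphic function $\psi$ on the punctured unit disc. The function
\[ q^{m|\xi|^2}e^{2\pi i\psi(q)}=\exp\bigl(2\pi i\,\xi^TZ(w)\xi\bigr) \]
has modulus less than $1$, so it extends holomorphically over $q=0$. By the argument principle its order there is $m|\xi|^2$. Hence $m\ge0$, and $e^{2\pi i\psi}$ extends without a zero, so $\psi$ extends too. Taking for $\xi$ the coordinate vectors and their pairwise sums bounds every entry of the symmetric matrix $Z(w)-mwI$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $\widetilde F$ be a lift of $F$, with monodromy $\rho$. If $\rho$ had finite image, Lemma~\ref{lemma:liouville} would apply to the real and imaginary parts of the entries of $\widetilde F$, and $F$ would be constant. So Theorem~\ref{theo:mono} applies. It gives $h=n=g-1$, and we may choose the lift so that \eqref{eq:normal} holds for some $k=\pm1$.

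Since $u_{2i-1}=e_i$, we have
\[ \rho(\widetilde\mu)=\pm\tau_{e_1}^{\,k}\cdots\tau_{e_n}^{\,k}=\pm\begin{pmatrix}I&kI\\0&I\end{pmatrix}. \]
Thus $Z=\widetilde F\circ\phi$ satisfies $Z(w+1)=Z(w)+k\nu I$. By Lemma~\ref{lemma:cusp}, $k=\nu$ and
\begin{equation}\label{eq:asymp}
\widetilde F(\phi(iy))=iyI+O(1)\qquad(y\to\infty).
\end{equation}

All of this applies equally to the nonconstant map $\Prym$. So it has a lift $\widetilde{\Prym}$ that satisfies \eqref{eq:asymp}, and whose monodromy satisfies \eqref{eq:normal} with the same $k=\nu$. By Theorem~\ref{theo:mono} the two monodromies agree up to sign, so they define the same action of $\tG$ on $\h_n$. By Lemma~\ref{lemma:delta},
\[ u=\delta\bigl(\widetilde F,\widetilde{\Prym}\bigr) \]
is a $\Gamma$-invariant continuous plurisubharmonic function on $\teich(S_g)$. By Lemma~\ref{lemma:liouville} it is constant. By \eqref{eq:asymp}, $u(\phi(iy))=O(y^{-2})$, so the constant is $0$. Hence $\widetilde F=\widetilde{\Prym}$ and $F=\Prym$.
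\end{proof}

\end{document}
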